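\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\K}{K}

\begin{document}

\title{\bf On the rows of a Young diagram under Plancherel measure:
a proof by orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Baik, Deift and Johansson
\cite{BDJ2} on the second row of a Young diagram under Plancherel measure:
the Fredholm determinant formula for the generating function, the
Tracy-Widom limit law, and the convergence of all moments. The proof
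applies to every fixed row. The determinant comes from the Cauchy-Binet
formula and an increasing sequence of orthogonal projections. The limit
law and both tail bounds then follow from one estimate of one contour
integral.
\end{abstract}

\section{Introduction}\label{sec:intro}

We identify a Young diagram $\mu$ with its sequence of row lengths
$\mu_1\ge\mu_2\ge\cdots$, continued by zeros. Write $|\mu|$ for its size and
$d_\mu$ for the number of standard tableaux of shape $\mu$. Plancherel
measure gives the weight $d_\mu^2/N!$ to each diagram of size $N$. It is
the law of the shape which the Robinson-Schensted algorithm produces from
a uniformly random permutation of $N$ letters (see \cite{Sa}). Let
$l^{(k)}_N$ be the random variable $\mu_k$ under this measure. For $r\in\R$
and $\lambda>0$, put
\begin{equation}\label{e-def}
  q^{(k)}_{r,N}:=\Prob\bigl(l^{(k)}_N\le r\bigr),\qquad
  \phi^{(k)}_r(\lambda):=\sum_{N=0}^\infty
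  \frac{e^{-\lambda}\lambda^N}{N!}\,q^{(k)}_{r,N}.
\end{equation}

We recall the limit laws. For $0<t\le1$, let $u(x;t)$ solve
$u_{xx}=2u^3+xu$ with $u\sim-\sqrt t\Ai(x)$ as $x\to+\infty$, and let $A_x$
be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+\xi+\eta)$. Then
$A_x^2$ is the Airy kernel operator on $(x,\infty)$, translated to
$(0,\infty)$. Tracy and Widom \cite{TW1} proved that
\begin{equation}\label{e-TW}
  F(x;t):=\exp\biggl(-\int_x^\infty(y-x)u(y;t)^2\,dy\biggr)
  =\det(I-tA_x^2).
\end{equation}
For a function $g$ of $t$, write
\[
  D_k\,g:=\sum_{j=0}^{k-1}\frac{(-1)^j}{j!}\,g^{(j)}(1).
\]
Then $F^{(k)}(x):=D_kF(x;t)$ is the limiting distribution function of the
scaled $k^{\text{th}}$ largest eigenvalue of a GUE matrix \cite{TW1}.

The first row was shown to have the limit law $F^{(1)}$ in \cite{BDJ1}. The
second row is the subject of \cite{BDJ2}, whose three theorems we now
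state, for an arbitrary fixed row $k\ge1$. Let $\Sigma$ be the positively
oriented unit circle, let $\varphi(z):=e^{\sqrt\lambda(z-z^{-1})}$, and
define an operator on $L^2(\Sigma)$ by
\begin{equation}\label{e-K}
  (\K_nf)(z):=\int_\Sigma\K_n(z,w)f(w)\,dw,\qquad
  \K_n(z,w):=\frac{z^{-n}w^n-\varphi(z)\varphi(w)^{-1}}{2\pi i(z-w)}.
\end{equation}

\begin{thm}\label{thm-1}
For every integer $n\ge0$,
\[
  \phi^{(k)}_{n+k-1}(\lambda)
  =D_k\Bigl[(1+\sqrt t)^{-n}\det(I-\sqrt t\K_n)\Bigr].
\]
In particular $\phi^{(1)}_n(\lambda)=2^{-n}\det(I-\K_n)$, and
\[
  \phi^{(2)}_{n+1}(\lambda)=\phi^{(1)}_n(\lambda)
  -\frac{\partial}{\partial t}\bigg|_{t=1}
  \Bigl[(1+\sqrt t)^{-n}\det(I-\sqrt t\K_n)\Bigr].
\]
\end{thm}

\begin{thm}\label{thm-2}
Let $\chi^{(k)}_N:=(l^{(k)}_N-2\sqrt N)/N^{1/6}$. For every $x\in\R$,
\[
  \lim_{N\to\infty}\Prob\bigl(\chi^{(k)}_N\le x\bigr)=F^{(k)}(x).
\]
\end{thm}

\begin{thm}\label{thm-3}
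For every integer $m\ge1$,
\[
  \lim_{N\to\infty}\Exp\bigl((\chi^{(k)}_N)^m\bigr)
  =\int_\R x^m\,dF^{(k)}(x).
\]
\end{thm}

In \cite{BDJ2}, Theorem \ref{thm-1} is verified for $k\le2$ by means of
Riemann-Hilbert problems, orthogonal polynomials and binomial sums, and a
steepest descent proof of the other two theorems is outlined. The
statements for general $k$ are also known. Theorem \ref{thm-2} is due to
Okounkov \cite{Ok1}, to Borodin, Okounkov and Olshanski \cite{BOO} and to
Johansson \cite{Jo2}, and the other two follow from the work of Baik,
Deift and Rains \cite{BDR}. Our concern is only with the proof. The
shortest route that we know through the literature has three substantial
steps, and we simplify each of them.

The first step expresses $\phi^{(k)}_r$ through the discrete Bessel kernel.
This has been done with Bessel function identities \cite{BOO}, with limits
of Meixner or Charlier kernels \cite{Jo2}, and with the infinite wedge
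space \cite{Ok2}. Closest to our argument are the proofs which apply the
Cauchy-Binet formula in the manner of \cite{TW2} and then invert a Gram
matrix, exactly or asymptotically \cite{BR,Jo3}. We start in the same
way, but never compute the inverse. It occurs only inside an orthogonal
projection, and the ranges of these projections increase to a subspace
with an evident orthonormal basis.

The second step passes from the Bessel kernel to $\K_n$. The required
identity is due to Baik, Deift and Rains \cite{BDR} and to Rains \cite{Ra}.
In \cite{BDR} it is derived formally and then justified by truncation and
a Riemann-Hilbert estimate. B\"ottcher \cite{Bo} gave a more direct proof
by Wiener-Hopf factorization. We make the formal calculation of \cite{BDR}
rigorous with a one-line identity which holds for any two projections.

The third step is the lower tail bound needed for Theorem \ref{thm-3}.
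Widom \cite{Wi} replaced the Riemann-Hilbert analysis of \cite{BDR} by the
inequality $\det(I-K)\le e^{-\tr K}$, and bounded the trace using uniform
asymptotics of Bessel functions in their oscillatory range. We use his
inequality, but discard all the oscillatory terms of the trace. The
remaining terms are controlled by the lemma that proves Theorem
\ref{thm-2}, so the moments need no further asymptotic analysis.

Section \ref{sec:proj} relates $\K_n$ to a Hankel matrix of Bessel
functions. Section \ref{sec:gen} relates that matrix to Young diagrams and
proves Theorem \ref{thm-1}. Theorems \ref{thm-2} and \ref{thm-3} are proved
in Section \ref{sec:asymp}. The only facts about Young diagrams that we
assume are the Robinson-Schensted correspondence and the classical formula
\eqref{e-Frob} for $d_\mu$. Formula \eqref{e-TW} serves only to write the
limit in Painlev\'e form. The standard properties of Fredholm determinants
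that we use are listed in the Appendix.

\section{A pair of projections}\label{sec:proj}

From now on $\theta:=\sqrt\lambda$, and $n$ is any integer. Normalize the
measure on $\Sigma$ so that $\{z^j\}_{j\in\Z}$ is an orthonormal basis of
$L^2(\Sigma)$, and identify a bounded function with the operator of
multiplication by it. Let $P_n$ be the orthogonal projection onto the closed
span of $\{z^j:j\ge n\}$, and let $L_-$ be the range of $I-P_0$. Since
$|\varphi|=1$ on $\Sigma$,
\[
  Q:=\varphi(I-P_0)\varphi^{-1}
\]
is the orthogonal projection onto $\varphi L_-$, and
$\{\varphi z^{-1-b}\}_{b\ge0}$ is an orthonormal basis of this space.

Write $\varphi(z)=\sum_jJ_jz^j$. The coefficients are the Bessel functions
$J_j=J_j(2\theta)$. They are real, and they decay exponentially in $|j|$
because $\varphi$ is analytic in $\C\setminus\{0\}$. The coefficient of
$z^{n+a}$ in $\varphi z^{-1-b}$ is $J_{n+1+a+b}$. Hence the matrix of
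$P_nQP_n$ in the basis $\{z^{n+a}\}_{a\ge0}$ is $H_n^2$, where
\[
  H_n:=\bigl(J_{n+1+a+b}\bigr)_{a,b\ge0}.
\]
In particular,
\begin{equation}\label{e-trace}
  0\le H_n^2\le I,\qquad \tr H_n^2=\sum_{j>n}(j-n)J_j^2<\infty .
\end{equation}

The next lemma belongs to the theory of pairs of projections (compare
\cite{ASS}). We prove it directly.

\begin{lem}\label{lem-pair}
Let $P$ and $R$ be orthogonal projections with $P-R$ trace class. For
$s\ge0$,
\[
  \det\bigl(I-s(P-R)\bigr)
  =(1+s)^{-\tr(P-R)}\det\bigl(I-s^2P(I-R)\bigr).
\]
\end{lem}

\begin{proof}
The operator $P(I-R)=P(P-R)$ is trace class. We have
\[
  (I+sP)\bigl(I-s(P-R)\bigr)=\bigl(I-s^2P(I-R)\bigr)(I+sR),
\]
since both sides equal $I+sR-s^2P(I-R)$. Put $1+s=e^a$. Then
$I+sP=e^{aP}$ and $I+sR=e^{aR}$, so that
\[
  I-s(P-R)=e^{-aP}\bigl(I-s^2P(I-R)\bigr)e^{aP}\,W(a),
  \qquad W(a):=e^{-aP}e^{aR}.
\]
Now $W(0)=I$, and $W'(a)=-e^{-aP}(P-R)e^{aR}$ is continuous in trace norm.
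Thus $W-I$ is trace class and $(\log\det W)'=\tr(W'W^{-1})=-\tr(P-R)$.
This gives $\det W(a)=(1+s)^{-\tr(P-R)}$, as required.
\end{proof}

\begin{prop}\label{prop-K}
For $t\ge0$,
\[
  (1+\sqrt t)^{-n}\det(I-\sqrt t\K_n)=\det(I-tH_n^2).
\]
\end{prop}

\begin{proof}
The kernel \eqref{e-K} is analytic for $z,w\ne0$. So $\K_n$ is trace class,
and
\[
  \tr\K_n=\int_\Sigma\K_n(z,z)\,dz
  =-\int_\Sigma\Bigl(\frac nz+\theta(1+z^{-2})\Bigr)\frac{dz}{2\pi i}=-n.
\]
If $g$ is analytic in $\C\setminus\{0\}$ and $z\in\Sigma$, then
$(P_0g)(z)=\int_{|w|=2}\frac{g(w)}{w-z}\frac{dw}{2\pi i}$. Take $f$ in
\eqref{e-K} to be a Laurent polynomial, move the contour to $|w|=2$, and
integrate the two terms separately. As such $f$ are dense, we find
\[
  \K_n=\varphi P_0\varphi^{-1}-z^{-n}P_0z^n=\varphi P_0\varphi^{-1}-P_{-n}.
\]
The unitary operator $(Uf)(z):=z^{-1}f(-1/z)$ commutes with $\varphi$. It
sends $z^j$ to $\pm z^{-1-j}$, so $UP_mU^{-1}=I-P_{-m}$ for all $m$. Therefore
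\[
  U\K_nU^{-1}=P_n-(I-Q).
\]
Apply Lemma \ref{lem-pair} with $P=P_n$, $R=I-Q$ and $s=\sqrt t$, and note
that $\det(I-tP_nQ)=\det(I-tP_nQP_n)=\det(I-tH_n^2)$.
\end{proof}

\section{The generating function}\label{sec:gen}

Let $\Prob_\lambda$ and $\Exp_\lambda$ refer to the Poissonized Plancherel
measure, which gives each diagram $\mu$ the weight
$e^{-\lambda}\bigl(\theta^{|\mu|}d_\mu/|\mu|!\bigr)^2$. Put
\[
  X_n(\mu):=\#\{i\ge1:\mu_i-i\ge n\}.
\]
The sequence $\mu_i-i$ is strictly decreasing, so $X_n<k$ if and only if
$\mu_k-k<n$. Hence
\begin{equation}\label{e-count}
  \phi^{(k)}_{n+k-1}(\lambda)=\Prob_\lambda(X_n<k).
\end{equation}
We use the determinant formula of Frobenius (\cite{Sa}, Section 3.11): if
$\mu$ has at most $M$ rows, then
\begin{equation}\label{e-Frob}
  \frac{d_\mu}{|\mu|!}
  =\det\biggl(\frac1{(\mu_i-i+j)!}\biggr)_{1\le i,j\le M},
\end{equation}
where $1/p!=0$ for $p<0$.

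\begin{prop}\label{prop-gen}
For $0\le t\le1$,
\[
  \Exp_\lambda\bigl((1-t)^{X_n}\bigr)=\det(I-tH_n^2).
\]
\end{prop}

\begin{proof}
Take $M>|n|$. Let $B:\C^M\to L^2(\Sigma)$ be the injective map whose
columns are the functions $z^{-j}e^{\theta z}$, $1\le j\le M$. In the basis
$\{z^p\}$ its entries are $B_{pj}=\theta^{p+j}/(p+j)!$, which vanish for
$p<-M$. The choices of $M$ rows $p_1>\dots>p_M\ge-M$ correspond
bijectively, by $p_i=\mu_i-i$, to the diagrams with $\mu_{M+1}=0$. By
\eqref{e-Frob}, the corresponding minor of $B$ is
$\theta^{|\mu|}d_\mu/|\mu|!$. Also $X_n(\mu)=\#\{i\le M:p_i\ge n\}$, because
$n>-M$. The Cauchy-Binet formula therefore gives
\[
  \det\bigl(B^*(I-tP_n)B\bigr)=\sum_{\mu:\ \mu_{M+1}=0}
  \biggl(\frac{\theta^{|\mu|}d_\mu}{|\mu|!}\biggr)^2(1-t)^{X_n(\mu)}.
\]
Dividing by the same identity at $t=0$, we obtain
\begin{equation}\label{e-finite}
\begin{split}
  \Exp_\lambda\bigl((1-t)^{X_n}\bigm|\mu_{M+1}=0\bigr)
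  &=\det\bigl(I-t(B^*B)^{-1}B^*P_nB\bigr)\\
  &=\det(I-tP_nQ_MP_n),
\end{split}
\end{equation}
where $Q_M:=B(B^*B)^{-1}B^*$ is the orthogonal projection onto the range
of $B$.

These ranges increase with $M$, and the closure of their union is
$e^{\theta z}L_-$. Both $e^{\theta/z}$ and $e^{-\theta/z}$ map $L_-$ into
itself, so $e^{-\theta/z}L_-=L_-$, and
\begin{equation}\label{e-key}
  e^{\theta z}L_-=e^{\theta z}e^{-\theta/z}L_-=\varphi L_-.
\end{equation}
Thus $Q_M$ increases strongly to $Q$. The operator $P_n(Q-Q_M)P_n$ is
nonnegative, so its trace norm is the sum of its diagonal entries. These
tend to $0$, and are dominated by those of $P_nQP_n$, which are summable by
\eqref{e-trace}. Hence $P_nQ_MP_n\to P_nQP_n$ in trace norm. Since
$\Prob_\lambda(\mu_{M+1}=0)\to1$, the result follows on letting $M\to\infty$
in \eqref{e-finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
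The functional $D_k$ adds the first $k$ coefficients of a power series in
$1-t$. So by \eqref{e-count} and Proposition \ref{prop-gen},
\begin{equation}\label{e-phi}
  \phi^{(k)}_{n+k-1}(\lambda)=D_k\det(I-tH_n^2).
\end{equation}
Now apply Proposition \ref{prop-K}.
\end{proof}

\noindent{\bf Remark.} The minors of $B$ are the Pl\"ucker coordinates of
$e^{\theta z}L_-$, a familiar point of the Sato-Segal-Wilson Grassmannian
\cite{SW}. Equation \eqref{e-key} is the counterpart, for subspaces, of the
insertion in \cite{Ok2} of a vertex operator which fixes the vacuum.

\section{Asymptotics}\label{sec:asymp}

Let $\lambda\ge1$, and put
\[
  \ep:=\theta^{-1/3}=\lambda^{-1/6}\le1,\qquad y_j:=\ep(j-2\theta).
\]
All the information that we need about Bessel functions is in the following
lemma. The limit is classical, and the method of proof is standard
(compare \cite{Ok3,BB}).

\begin{lem}\label{lem-J}
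For all $j\in\Z$ we have $|J_j|\le\ep e^{-y_j}$. If $\lambda\to\infty$ and
$j$ varies so that $y_j\to y\in\R$, then $\ep^{-1}J_j\to\Ai(y)$.
\end{lem}

\begin{proof}
In Cauchy's formula for $J_j$, integrate over the circle $z=e^{\ep\zeta}$,
$\zeta=1+iv$. This gives
\[
  \ep^{-1}J_j=\frac1{2\pi}\int_{-\pi/\ep}^{\pi/\ep}
  \exp\Bigl(2\ep^{-3}(\sinh\ep\zeta-\ep\zeta)-y_j\zeta\Bigr)\,dv.
\]
We have $\ep\le\sinh\ep\le\ep+\ep^3/4$, and
$1-\cos\alpha\ge2\alpha^2/\pi^2$ for $|\alpha|\le\pi$. So the real part of
the exponent is
\[
  2\ep^{-3}\bigl(\sinh\ep-\ep-(1-\cos\ep v)\sinh\ep\bigr)-y_j
  \le\frac12-\frac{4v^2}{\pi^2}-y_j .
\]
Integration gives $\ep^{-1}|J_j|\le\frac14\sqrt{e\pi}\,e^{-y_j}\le e^{-y_j}$.
If $\ep\to0$ and $y_j\to y$, the same bound and dominated convergence give
the limit $\frac1{2\pi}\int_\R e^{\zeta^3/3-y\zeta}\,dv$, which is the usual
integral for $\Ai(y)$.
\end{proof}

\begin{prop}\label{prop-Pois}
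{\rm(i)} If $\lambda\to\infty$ and $r$ varies so that
$\ep(r-2\theta)\to x\in\R$, then $\phi^{(k)}_r(\lambda)\to F^{(k)}(x)$.

{\rm(ii)} There are constants $c>0$ and $\lambda_0$ such that, for all
$\lambda\ge\lambda_0$ and $x\ge0$,
\[
  1-\phi^{(k)}_{2\theta+x/\ep}(\lambda)\le e^{2k-2x},\qquad
  \phi^{(k)}_{2\theta-x/\ep}(\lambda)\le2^ke^{-cx}.
\]
\end{prop}

\begin{proof}
Given $r$, put $n:=\lfloor r\rfloor-k+1$. Then $r-k<n\le r$ and
$\phi^{(k)}_r=\phi^{(k)}_{n+k-1}$.

(i) Embed $\ell^2$ isometrically in $L^2(0,\infty)$ by sending the
$a^{\text{th}}$ basis vector, $a\ge0$, to
$\ep^{-1/2}\mathbf 1_{[a\ep,(a+1)\ep)}$. Then $H_n$, extended by zero on the
orthogonal complement, becomes the integral operator whose kernel at
$(\xi,\eta)$ is
\[
  \ep^{-1}J_j,\qquad j=n+1+\lfloor\xi/\ep\rfloor+\lfloor\eta/\ep\rfloor.
\]
Here $|y_j-(y_n+\xi+\eta)|\le\ep$ and $y_n\to x$. By Lemma \ref{lem-J}, the
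kernel tends pointwise to $\Ai(x+\xi+\eta)$, and is bounded by a constant
times $e^{-\xi-\eta}$. So $H_n\to A_x$ in Hilbert-Schmidt norm, and
$H_n^2\to A_x^2$ in trace norm. The entire functions $\det(I-tH_n^2)$
therefore converge locally uniformly to $\det(I-tA_x^2)$, and their
derivatives at $t=1$ converge too. Now use \eqref{e-phi} and \eqref{e-TW}.

(ii) First let $r=2\theta+x/\ep$, so that $y_n\ge x-k$. By \eqref{e-count},
Proposition \ref{prop-gen}, \eqref{e-trace} and Lemma \ref{lem-J},
\[
\begin{split}
  1-\phi^{(k)}_r(\lambda)&\le\Prob_\lambda(X_n\ge1)
  =1-\det(I-H_n^2)\le\tr H_n^2\\
  &\le\ep^2e^{-2y_n}\sum_{p\ge1}pe^{-2\ep p}
  =\frac{\ep^2e^{-2y_n}}{4\sinh^2\ep}\le e^{2k-2x}.
\end{split}
\]
Next let $r=2\theta-x/\ep$. In the sum \eqref{e-trace}, keep only the terms
with $j>2\theta$. Each of them has $j-n\ge x/\ep$, so
\begin{equation}\label{e-lower}
  \tr H_n^2\ge\frac x\ep\sum_{j>2\theta}J_j^2
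  =x\int_0^\infty
  \bigl(\ep^{-1}J_{\lfloor2\theta\rfloor+1+\lfloor\xi/\ep\rfloor}\bigr)^2d\xi.
\end{equation}
The integral does not depend on $x$. By Lemma \ref{lem-J} and Fatou's lemma,
its lower limit as $\lambda\to\infty$ is at least
$4c:=\int_0^\infty\Ai(\xi)^2d\xi>0$. So there is $\lambda_0$ such that
$\tr H_n^2\ge2cx$ for all $\lambda\ge\lambda_0$ and all $x\ge0$. Markov's
inequality and Proposition \ref{prop-gen} now give
\[
  \phi^{(k)}_r(\lambda)\le2^k\Exp_\lambda\bigl(2^{-X_n}\bigr)
  =2^k\det\bigl(I-\tfrac12H_n^2\bigr)
  \le2^ke^{-\frac12\tr H_n^2}\le2^ke^{-cx}.\qedhere
\]
\end{proof}

We return to fixed $N$ by monotonicity, an idea of Johansson \cite{Jo1}.
Apply Robinson-Schensted insertion to a sequence of independent uniform
variables on $[0,1]$. The shape after $N$ insertions has Plancherel
distribution, and each insertion adds one box. Hence $q^{(k)}_{r,N}$ is
nonincreasing in $N$. Let $\Pi_\lambda$ be a Poisson variable of mean
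$\lambda$. Keeping only the terms of index at most $N$ in the series for
$\phi^{(k)}_r$, and only those of index at least $N$ in the series for
$1-\phi^{(k)}_r$, we get
\begin{equation}\label{e-depois}
  q^{(k)}_{r,N}\le\frac{\phi^{(k)}_r(\lambda)}{\Prob(\Pi_\lambda\le N)},
  \qquad
  1-q^{(k)}_{r,N}\le\frac{1-\phi^{(k)}_r(\lambda)}{\Prob(\Pi_\lambda\ge N)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $r=2\sqrt N+xN^{1/6}$. Take $\lambda=N-N^{3/5}$ in the first inequality
of \eqref{e-depois}, and $\lambda=N+N^{3/5}$ in the second. Both denominators
tend to $1$ by Chebyshev's inequality. In both cases
$\sqrt\lambda-\sqrt N=O(N^{1/10})=o(N^{1/6})$, so $\ep(r-2\theta)\to x$.
Proposition \ref{prop-Pois}(i) gives
\[
  \limsup_{N\to\infty}q^{(k)}_{r,N}\le F^{(k)}(x)
  \le\liminf_{N\to\infty}q^{(k)}_{r,N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Take $\lambda=N$ in \eqref{e-depois}. Both denominators tend to $1/2$ by the
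central limit theorem. By Proposition \ref{prop-Pois}(ii), there is $N_0$
such that
\[
  \Prob\bigl(|\chi^{(k)}_N|>x\bigr)\le3\bigl(e^{2k-2x}+2^ke^{-cx}\bigr),
  \qquad x\ge0,\quad N\ge N_0.
\]
So the variables $(\chi^{(k)}_N)^m$, $N\ge N_0$, are uniformly integrable,
and the result follows from Theorem \ref{thm-2}.
\end{proof}

\noindent{\bf Remarks.}

\noindent(1) The terms discarded in \eqref{e-lower} are those where $J_j$
oscillates. Estimating them, as in \cite{Wi}, improves the exponent $cx$ in
the lower tail to $cx^{3/2}$, the order obtained in \cite{BDR}. Our argument
does not give this sharper bound, and Theorem \ref{thm-3} does not require it.

\noindent(2) The formula of Theorem \ref{thm-1} was found in \cite{BDJ2} by
working backwards from the Painlev\'e II equation. Lemma \ref{lem-pair}
accounts for its form. The square root of $t$ appears because $\K_n$ is a
difference of two projections, and the exponent $-n$ is the trace of that
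difference.

\section*{Appendix}

We list the properties of Fredholm determinants used above (see
\cite{GK,Si}). Here $S$ and $S'$ are trace class, and $\|\cdot\|_1$,
$\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms.

\begin{enumerate}
\item[(a)] $\det\bigl((I+S)(I+S')\bigr)=\det(I+S)\det(I+S')$. If $T$ is
bounded, then $\det(I+ST)=\det(I+TS)$ and $\tr ST=\tr TS$, also when $S$ and
$T$ act between two different spaces.
\item[(b)] $|\det(I+S)-\det(I+S')|\le\|S-S'\|_1\,e^{1+\|S\|_1+\|S'\|_1}$.
For Hilbert-Schmidt operators, $\|TT'\|_1\le\|T\|_2\|T'\|_2$.
\item[(c)] If $W(a)$ is invertible and $W(a)-I$ is continuously
differentiable in trace norm, then $(\det W)'=\tr(W'W^{-1})\det W$.
\item[(d)] If $0\le S\le I$ has eigenvalues $\sigma_i$, then
$\det(I-S)=\prod_i(1-\sigma_i)$. Hence
$1-\tr S\le\det(I-S)\le e^{-\tr S}$.
\item[(e)] An integral operator on the circle with a smooth kernel is trace
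class, and its trace is the integral of the kernel over the diagonal.
\end{enumerate}

\end{document}
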